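\documentclass[a4paper]{amsart}
\usepackage[textwidth=15cm,top=3cm,bottom=3cm,hcentering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{IA}{Theorem \ref{thmLef}}
\newtheorem*{IB}{Theorem \ref{thmLow}}
\newtheorem*{IC}{Theorem \ref{thmCounter}}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Pp}{\mathcal{P}}
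\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\del}{\partial}
\newcommand{\delb}{{\overline\partial}}
\newcommand{\ov}{\overline}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\Hycom}{\mathrm{Hycom}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}

\title[Hypercommutative algebras of non-K\"ahler Calabi--Yau manifolds]{Formality of hypercommutative algebras of\\ non-K\"ahler Calabi--Yau manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cirici and Horel proved that the polyvector fields of a compact K\"ahler manifold with trivial canonical bundle form a formal hypercommutative algebra. We show that, whenever this algebra is defined, the K\"ahler metric can be replaced by a single Dolbeault class with the hard Lefschetz property. We also decide whether the $\del\delb$-lemma is enough, as it is for the de Rham algebra. It is in dimension at most three, while in every dimension at least four there is a simply connected counterexample.
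\end{abstract}

\maketitle

\section{Introduction}

The genus zero B-model of a compact Calabi--Yau manifold is a hypercommutative algebra, which Barannikov and Kontsevich \cite{BK} extracted from the Batalin--Vilkovisky algebra $\Ll$ of Dolbeault forms with values in polyvector fields. By the work of Drummond-Cole and Vallette \cite{DCV} and of Khoroshkin, Markarian and Shadrin \cite{KMS}, this structure lifts from cohomology to cochains, and one may ask whether the lift is formal. For K\"ahler manifolds with $b_1=0$, Drummond-Cole \cite{DC} proved formality in dimensions two and three, and for some fourfolds. Cirici and Horel \cite{CH} then proved it for every compact K\"ahler manifold with trivial canonical bundle. To our knowledge, theirs is the most general result for compact manifolds in the literature.

The algebra itself does not require a K\"ahler metric. Given a holomorphic volume form, it is defined as soon as the Fr\"olicher spectral sequence degenerates at $E_1$, and the original recipe of \cite{BK} only uses the $\del\delb$-lemma. Degeneration alone does not give formality: on a primary Kodaira surface, the volume form identifies $\Ll$ with the Dolbeault algebra, which has non-trivial Massey products (see the last example of \cite{CH}). On the other hand, the formality theorem of Deligne, Griffiths, Morgan and Sullivan \cite{DGMS} holds for all $\del\delb$-manifolds. The statement one would like to have is therefore that \emph{the hypercommutative algebra of every compact $\del\delb$-manifold with trivial canonical bundle is formal}. We determine the dimensions in which this is true, and we give a cohomological hypothesis which implies formality in all dimensions.

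\medskip

The proof in \cite{CH} builds a pure Hodge complex from the fact that $\del^*$ acts on $\Ll$ as a derivation. This uses a K\"ahler metric for which the volume form is parallel. We work instead with the Lefschetz operator, since multiplication by any $(1,1)$-form acts on $\Ll$ as a derivation. We show that it annihilates the successive obstructions to formality. If the hard Lefschetz property holds, these obstructions have negative weight in a representation of $\mathfrak{sl}_2$, and so they vanish. This is a multiplicative version of Deligne's degeneration criterion \cite{De}. A related principle, with the monodromy operator in place of the Lefschetz operator, has been used by Petrov and Zavyalov \cite{PZ} for the cohomology algebras of rigid-analytic spaces. Our results fall into three parts.

\subsection*{I. Manifolds with a Lefschetz class}
Let $X$ be a compact complex manifold of dimension $n$. We call $\omega\in H^{1,1}_\delb(X)$ a \emph{Lefschetz class} if
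\[\omega^{n-p-q}:H^{p,q}_\delb(X)\longrightarrow H^{n-q,n-p}_\delb(X)\]
is an isomorphism whenever $p+q\leq n$. The class need not be real or positive, and it need not contain a non-degenerate form.

\begin{IA}
Let $X$ be a compact complex manifold with trivial canonical bundle whose Fr\"olicher spectral sequence degenerates at $E_1$. If $X$ has a Lefschetz class, then its hypercommutative algebra is formal.
\end{IA}

Taking a K\"ahler class, we recover the formality of the algebra denoted by $\Ll_{\mathrm{Dol}}$ in \cite{CH}, without using a Ricci-flat metric. The theorem also covers non-K\"ahler Moishezon manifolds, such as all small resolutions of projective varieties with trivial canonical class (Corollary \ref{semismall}).

\subsection*{II. $\del\delb$-manifolds of dimension at most three}
In low dimensions no Lefschetz class is needed.

\begin{IB}
The hypercommutative algebra of a compact $\del\delb$-manifold of dimension at most three with trivial canonical bundle is formal.
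\end{IB}

For threefolds with $b_1=0$ we follow the degree argument of \cite{DC}, after constructing a substitute for the homotopy which the K\"ahler identities provide there. When $b_1\neq 0$ we find either a Lefschetz class or a subalgebra of representatives for the cohomology.

\subsection*{III. $\del\delb$-manifolds of dimension at least four}
The bound on the dimension is optimal, and the Lefschetz class in Theorem \ref{thmLef} cannot be traded for the $\del\delb$-lemma.

\begin{IC}
For every $n\geq 4$ there is a simply connected compact $\del\delb$-manifold $X$ of dimension $n$, with trivial canonical bundle and $h^{p,0}(X)=0$ for $0<p<n$, whose hypercommutative algebra is not formal. In fact, the commutative algebra $\Ll$ has a non-trivial triple Massey product.
\end{IC}

For these manifolds the de Rham and Dolbeault algebras are formal and the Lie algebra $\Ll$ is homotopy abelian, all by the $\del\delb$-lemma. The Massey product comes from a two-parameter family of elliptic bundles over curves of genus four, and we compute it as a sum of residues. It is a variant of the adjoint form of Collino and Pirola \cite{CP} (see also \cite{RZ}). The manifolds are built from elliptic bundles over K3 surfaces, like those of \cite{GP}, by an order three construction of Borcea--Voisin type, as in \cite{CyH}. The idea of obtaining $\del\delb$-manifolds by resolving finite quotients of manifolds without this property appears in \cite{ST}.

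\medskip

Section \ref{secBV} recalls how hypercommutative structures arise from trivializations of the BV-operator, and how they depend on this choice. Section \ref{secLef} contains the algebraic formality criterion. The three theorems above are proved in Section \ref{secGeom}.

\section{Trivializations and hypercommutative algebras}\label{secBV}

We work over $\CC$, with cohomological degrees. An algebra over an operad is \emph{formal} if a zig-zag of quasi-isomorphisms connects it to its cohomology. A \emph{hypercommutative algebra} is an algebra over the operad $\Hycom=H_*(\ov{\Mm}_{0,\bullet+1})$. This operad is Koszul, and is generated by symmetric operations $m_k$ of arity $k\geq 2$ and degree $4-2k$ \cite{Ge}. A commutative product $\mu$ is regarded as a hypercommutative structure with $m_k=0$ for $k>2$.

\subsection{Bigraded Batalin--Vilkovisky algebras}

\begin{defi}
A \emph{bigraded $\BV$-algebra} is a unital graded commutative algebra $A=\bigoplus A^{p,q}$, non-zero in finitely many bidegrees, with a derivation $d$ of bidegree $(0,1)$ and a differential operator $\Delta$ of order at most two and bidegree $(-1,0)$, such that $\Delta(1)=0$ and $d^2=\Delta^2=d\Delta+\Delta d=0$. Elements of $A^{p,q}$ have \emph{degree} $p+q$ and \emph{weight} $q-p$.
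\end{defi}

We write $H$ for the cohomology of $(A,d)$. Let $z$ be a variable of bidegree $(1,1)$. We call $A$ \emph{degenerate} if every $d$-cycle of pure bidegree is the constant term of a $(d+z\Delta)$-cycle in $A[z]$ of the same bidegree. Equivalently, the spectral sequence of the double complex with first page $H$ degenerates.

For a graded vector space $A$, let $G(A)$ be the group of series $R=1+\sum_{k\geq1}R_kz^k$, where $R_k$ is an endomorphism of degree $-2k$. When $A$ is bigraded, we call $R$ \emph{homogeneous} if all $R_k$ have weight zero.

\begin{defi}
A \emph{trivialization} of a bigraded $\BV$-algebra is an element $\Phi\in G(A)$ such that $d\,\Phi=\Phi\,(d+z\Delta)$.
\end{defi}

The next lemma is the bigraded form of a result of \cite{DSV2}.

\begin{lemm}\label{exists}
A bigraded $\BV$-algebra has a trivialization if and only if it is degenerate. In that case it has a homogeneous one.
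\end{lemm}
\begin{proof}
Given $\Phi$, a $d$-cycle $x$ of pure bidegree is extended by the component of $\Phi^{-1}x$ of that bidegree. Conversely, choose a bigraded decomposition $A=\Hh\oplus S\oplus dS$ with $\Ker d=\Hh\oplus dS$, and extend the elements $x\in\Hh$ linearly to cycles $\tilde x$ as in the definition. Then
\[\Phi^{-1}(x)=\tilde x,\qquad \Phi^{-1}(s)=s,\qquad \Phi^{-1}(ds)=(d+z\Delta)s\qquad(s\in S)\]
defines a homogeneous trivialization.
\end{proof}

\begin{exam}\label{canonical}
A \emph{retract} of $(A,d)$ consists of chain maps $\iota:H\to A$ and $\rho:A\to H$ inducing the identity in cohomology, and of a homotopy $h$ with $dh+hd=1-\iota\rho$. Suppose that $\Delta\iota=0$, $\rho\Delta=0$ and $h\Delta+\Delta h=0$. Then $\vp:=h\Delta$ satisfies $[d,\vp]=\Delta$ and $\vp\Delta=\vp^2=0$, so $1+z\vp$ is a trivialization. Up to sign conventions, this is the trivialization used in \cite{CH}.
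\end{exam}

\subsection{The Givental action}
We use the construction of \cite{KMS} in the following form.

\begin{theo}[\cite{KMS}]\label{kms}
Let $A$ be a graded vector space.
\begin{enumerate}
\item The group $G(A)$ acts on the left on the set of hypercommutative structures on $A$. Each operation of $R\cdot m$ is a universal finite linear combination of composites of the operations of $m$ and the operators $R_k$, and $(R\cdot m)_2=m_2$.
\item If $\mu$ is a commutative product, then $(R\cdot\mu)_k$ is a sum over rooted trees with $k$ leaves whose vertices have at least two inputs. Each vertex carries an iterated product, and each half-edge at a vertex carries a variable $\psi$. The leaves, the root and the internal edges carry, respectively,
\[R^{-1}(-\psi),\qquad R(\psi),\qquad \frac{1-R^{-1}(-\psi'')R(\psi')}{\psi'+\psi''},\]
where $\psi'$ belongs to the output of a vertex and $\psi''$ to the input of the next. At a vertex with $r$ inputs, the monomial $\psi_0^{d_0}\cdots\psi_r^{d_r}$ is replaced by $(r-2)!/\prod d_i!$ if $\sum d_i=r-2$, and by $0$ otherwise.
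\item If $\Phi$ is a trivialization of a $\BV$-algebra $(A,d,\mu,\Delta)$, then $d$ is a derivation of $\Phi\cdot\mu$. The resulting algebra
\[A_\Phi:=(A,d,\Phi\cdot\mu)\]
is the one defined by the quasi-isomorphism of operads $\Hycom\to\BV/\Delta$.
\end{enumerate}
\end{theo}

By (1) the action is natural: a morphism $f:(A,m)\to(A',m')$ with $fR=R'f$ is also a morphism $(A,R\cdot m)\to(A',R'\cdot m')$. Likewise, if $(A,d,m)$ is a differential graded hypercommutative algebra and $R$ commutes with $d$, then so is $R\cdot A:=(A,d,R\cdot m)$.

The first assertion below is a special case of \cite[Theorem 1]{DSV1}.

\begin{lemm}\label{twoformulas}
Let $(A,\mu)$ be a unital graded commutative algebra.
\begin{enumerate}
\item If $D$ has degree $-2$, order at most two and $D(1)=0$, then $e^{zD}\cdot\mu=\mu$.
\item If $\vp$ has degree $-2$ and $\vp^2=0$, then $((1+z\vp)\cdot\mu)_k$ is the sum over binary trees with $\mu$ at the vertices and $-\vp$ on the internal edges, plus terms in which $\vp$ is applied to an input or to the output.
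\end{enumerate}
\end{lemm}
\begin{proof}
(1) For degree reasons, $(e^{tzD}\cdot\mu)_k$ is a monomial of degree $k-2$ in $t$. For $k=3$ its coefficient is the seven-term expression whose vanishing says that $D$ has order at most two. So $t\mapsto e^{tzD}\cdot\mu$ has zero derivative at $t=0$. By the group law it has zero derivative everywhere.

(2) The leaves and the root carry $1+\vp\psi$, and the internal edges carry $-\vp$. A term with no $\vp$ on a leaf or on the root contains no $\psi$, so it survives only if all vertices have two inputs.
\end{proof}

\subsection{Change of trivialization}
Changes of trivialization correspond to the Givental action \cite{KMS,DSV3}. We need two consequences.

\begin{lemm}\label{homotopic}
Let $(A,d,m)$ be a hypercommutative algebra, and let $R\in G(A)$ commute with $d$ and induce $1\in G(H)$. Then $A$ and $R\cdot A$ are connected by a zig-zag of quasi-isomorphisms inducing the identity of $H$.
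\end{lemm}
\begin{proof}
The coefficients of $\log R$ are chain maps which vanish in cohomology, so $\log R=\sum[d,s_k]z^k$ for some operators $s_k$. Consider the hypercommutative algebra $\tilde A=\CC[t,dt]\otimes A$, with differential $\tilde d$. The element $\tilde R=\exp(\sum[\tilde d,ts_k]z^k)$ is $\CC[t,dt]$-linear and commutes with $\tilde d$. It specializes to $1$ at $t=0$ and to $R$ at $t=1$. The evaluation maps give the zig-zag $A\leftarrow\tilde R\cdot\tilde A\to R\cdot A$.
\end{proof}

\begin{prop}\label{independent}
If $A_\Phi$ is formal for one trivialization $\Phi$, then it is formal for all of them.
\end{prop}
\begin{proof}
Any other trivialization is $R\Phi$, with $R$ commuting with $d$, and $A_{R\Phi}=R\cdot A_\Phi$. Let $\ov R\in G(H)$ be induced by $R$. If $A'$ is a hypercommutative algebra whose cohomology is identified with $H$, we can lift $\ov R$ to some $R'\in G(A')$ commuting with the differential. By Lemma \ref{homotopic}, the quasi-isomorphism type of $R'\cdot A'$ does not depend on the lift.

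Let $f:A'\to A''$ be a quasi-isomorphism compatible with such identifications, and choose chain maps $\iota:H\to A'$ and $\rho:A''\to H$ inducing them. The lifts
\[R'=1+\iota(\ov R-1)\rho f\quad\text{ and }\quad R''=1+f\iota(\ov R-1)\rho\]
satisfy $fR'=R''f$, so $f:R'\cdot A'\to R''\cdot A''$ is a quasi-isomorphism. Applying this along a zig-zag from $A_\Phi$ to $H$ connects $R\cdot A_\Phi$ to $\ov R\cdot H$, which has zero differential.
\end{proof}

\section{Lefschetz operators and formality}\label{secLef}

We prove a formality criterion for algebras over a Koszul operad, and then apply it to the algebras $A_\Phi$.

\subsection{Lefschetz spaces}

\begin{defi}
Let $V=\bigoplus_{w\in\ZZ}V_w$ be a finite-dimensional vector space graded by weight. A \emph{Lefschetz operator} on $V$ is an endomorphism $N$ of weight $2$ such that $N^w:V_{-w}\to V_w$ is an isomorphism for all $w\geq0$. We call $(V,N)$ a \emph{Lefschetz space}.
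\end{defi}

Lefschetz spaces, with the weight-preserving maps commuting with $N$, form the category of finite-dimensional representations of $\mathfrak{sl}_2$. Hence they are closed under tensor products, duals and invariants under finite groups. The map $N:V_w\to V_{w+2}$ is surjective for $w\geq-1$. For $w<0$ it has the left inverse
\begin{equation}\label{theta}
\Theta:=(N^{-w})^{-1}\circ N^{-w-1}:V_{w+2}\longrightarrow V_{-w}\longrightarrow V_w,
\end{equation}
which commutes with all morphisms of Lefschetz spaces.

\subsection{Lefschetz implies formality}

\begin{theo}\label{criterion}
Let $\Pp$ be a Koszul operad, finite-dimensional in each arity, with $\Pp(0)=0$ and $\Pp(1)=\CC$. Let $A$ be a differential graded $\Pp$-algebra with finite-dimensional cohomology $H$. Assume that:
\begin{enumerate}
\item $A$ has an additional weight grading, which is preserved by the operations and raised by one by the differential.
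\item There is a Lefschetz operator $N$ of degree zero on $H$ such that $e^N$ is induced by a zig-zag of quasi-isomorphisms of $\Pp$-algebras from $A$ to itself.
\end{enumerate}
Then $A$ is formal.
\end{theo}

The algebras in the zig-zag are not required to carry weights.

\begin{proof}
We use the homotopy theory of $\Pp$-algebras as in \cite[\S10.3, \S10.4, \S11.4]{LV}. Let $\Cc$ be the Koszul dual cooperad, and $\Cc^{(j)}$ its part of \emph{length} $j$, that is, with $j$ cogenerators. Consider the convolution Lie algebra
\[\mathfrak g=\prod_{j\geq1}\mathfrak g^{(j)},\qquad \mathfrak g^{(j)}=\prod_k\Hom_{\mathbb S_k}\big(\Cc^{(j)}(k),\Hom(H^{\otimes k},H)\big).\]
The bracket adds lengths. A $\Pp_\infty$-structure on $(H,0)$ is a Maurer--Cartan element $m=\sum m^{(j)}$. The $\infty$-isotopies are the exponentials of the elements $\lambda\in\mathfrak g$ of degree zero, and they act by $e^{\ad\lambda}$ \cite{DSV4}. Each factor of $\mathfrak g^{(j)}$ is a Lefschetz space, and $N$ acts on $\mathfrak g$ by a derivation.

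Transfer the structure of $A$ to $H$ along a retract for which $\iota$ and $\rho$ have weight $0$ and $h$ has weight $-1$. The formula for $m^{(j)}$ contains $j-1$ copies of $h$. Moreover, by (2), $(H,m)$ has an $\infty$-automorphism with linear part $e^N$. Therefore:
\begin{itemize}
\item[(a)] $m^{(j)}$ has weight $1-j$ for every $j$;
\item[(b)] $e^N\cdot m=e^{\ad\lambda}m$ for some $\lambda\in\mathfrak g$ of degree zero.
\end{itemize}
Property (b) persists if $m$ is changed by an $\infty$-isotopy. In length one it reads $e^Nm^{(1)}=m^{(1)}$, so $Nm^{(1)}=0$. Hence $[-,m^{(1)}]$ preserves weights and commutes with $N$. Each component of $[\lambda,m^{(1)}]$ depends on finitely many components of $\lambda$, so this map also commutes with the operators $\Theta$ of \eqref{theta}.

Let $j\geq2$ and suppose that $m^{(i)}=0$ for $1<i<j$. Modulo terms of length greater than $j$, equation (b) becomes
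\[(e^N-1)m^{(j)}\equiv e^{\ad\lambda}m^{(1)}-m^{(1)}=\Big(1+\tfrac12\ad\lambda+\cdots\Big)[\lambda,m^{(1)}].\]
The operator in parentheses has an inverse of the form $1+(\text{terms raising length})$. Applying it, we find
\[(e^N-1)m^{(j)}=[\lambda^{(j-1)},m^{(1)}].\]
Let $\lambda'$ be the component of $\lambda^{(j-1)}$ of weight $3-j$. By (a), the part of weight $3-j$ of this equation is $Nm^{(j)}=[\lambda',m^{(1)}]$. Since $1-j<0$, we may apply $\Theta$ and get
\[m^{(j)}=[\nu,m^{(1)}],\qquad \nu:=\Theta\lambda'.\]
Thus $e^{-\ad\nu}m$ has no terms of lengths $2,\dots,j$. It still satisfies (a), because $\nu$ has length $j-1$ and weight $1-j$.

The lengths of the successive elements $\nu$ tend to infinity, so the composite of these $\infty$-isotopies converges. It takes $m$ to $m^{(1)}$, and so $A$ is formal.
\end{proof}

\subsection{Lefschetz operators on Batalin--Vilkovisky algebras}
A symmetry of a $\BV$-algebra need not preserve a given trivialization. The Lefschetz property allows us to find a trivialization which is preserved up to homotopy.

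\begin{theo}\label{criterionBV}
Let $A$ be a degenerate bigraded $\BV$-algebra with finite-dimensional cohomology. Let $N_0$ be a derivation of bidegree $(-1,1)$, and let $N_1$ be an operator of order at most two and bidegree $(-2,0)$, such that
\[N_1(1)=0,\qquad[N_0,N_1]=0,\qquad[d+z\Delta,N_0+zN_1]=0.\]
If $N_0$ induces a Lefschetz operator $N$ on $H$, then $A_\Phi$ is formal for every trivialization $\Phi$.
\end{theo}
\begin{proof}
By Proposition \ref{independent} it suffices to treat one trivialization. Put $\tilde N=N_0+zN_1$ and start with a homogeneous trivialization $\Phi$. The operator $\Phi\tilde N\Phi^{-1}$ commutes with $d$. It induces on $H[z]$ an operator $N+\sum_{k\geq1}M_kz^k$, where $M_k$ has degree $-2k$ and weight $2$.

Let $M_k$ be the first non-zero coefficient. The endomorphisms of $H$ of degree $-2k$ form a Lefschetz space, so $M_k=[N,r]$ for some $r$ of degree $-2k$ and weight $0$. Take a retract with $\iota$ and $\rho$ preserving bidegrees, and replace $\Phi$ by $(1+\iota r\rho\,z^k)\Phi$. This removes $M_k$ and does not change the lower coefficients. After finitely many steps, $\Phi$ is a homogeneous trivialization for which $\Phi\tilde N\Phi^{-1}$ induces $N$.

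The operators $N_0$ and $N_1$ are nilpotent, and $U=e^{N_0}$ is an automorphism of $(A,d,\mu)$. Set
\[\Phi':=U\Phi e^{-\tilde N}=(U\Phi U^{-1})\,e^{-zN_1}\in G(A).\]
This is a trivialization, since $U$ commutes with $d$ and $\tilde N$ commutes with $d+z\Delta$. By Lemma \ref{twoformulas} we have $\Phi'\cdot\mu=(U\Phi U^{-1})\cdot\mu$. By naturality, $U:A_\Phi\to A_{\Phi'}$ is then an isomorphism of hypercommutative algebras.

On the other hand, $\Phi'\Phi^{-1}=U\exp(-\Phi\tilde N\Phi^{-1})$ induces $e^Ne^{-N}=1$ on $H[z]$. By Lemma \ref{homotopic}, there is a zig-zag from $A_{\Phi'}$ to $A_\Phi$ inducing the identity. Composing it with $U$ gives a zig-zag from $A_\Phi$ to itself inducing $e^N$. Since $\Phi$ is homogeneous, the operations of $A_\Phi$ preserve weights, and Theorem \ref{criterion} applies.
\end{proof}

\section{Hypercommutative algebras of non-K\"ahler manifolds}\label{secGeom}

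We now turn to geometry. For a compact complex manifold $M$ we write $\Aa(M)$ for its complex differential forms and $H^{p,q}(M)$ for its Dolbeault cohomology. On a \emph{$\del\delb$-manifold}, the natural maps from Bott--Chern cohomology to the cohomologies of $\delb$, $\del$ and $\del+\delb$ are ring isomorphisms \cite[\S5]{DGMS}. In particular, the Fr\"olicher spectral sequence degenerates, holomorphic forms are closed, and complex conjugation acts on the ring $H^{*,*}(M)$.

\subsection{Manifolds with a Lefschetz class}
Let $X$ be a compact connected complex manifold of dimension $n$ with a nowhere vanishing holomorphic $n$-form $\Omega$, and let
\[\Ll^{p,q}=\Aa^{0,q}(X,\Lambda^pT_X).\]
The graded commutative algebra $\Ll$ acts on $\Aa(X)$: a $(0,1)$-form acts by exterior product, and a vector field $v$ by the contraction $i_v$. The map $\eta(u)=u\cdot\Omega$ is an isomorphism $\Ll^{p,q}\to\Aa^{n-p,q}(X)$. With
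\[d=\eta^{-1}\delb\eta\quad\text{ and }\quad\Delta=\eta^{-1}\del\eta,\]
$\Ll$ is the bigraded $\BV$-algebra of \cite{BK}. It is degenerate exactly when the Fr\"olicher spectral sequence of $X$ degenerates at $E_1$.

\begin{defi}
In this case, we say that \emph{the hypercommutative algebra of $X$ is formal} if $\Ll_\Phi$ is formal for one, and hence for every, trivialization $\Phi$.
\end{defi}

\begin{theo}\label{thmLef}
Let $X$ be a compact complex manifold with trivial canonical bundle whose Fr\"olicher spectral sequence degenerates at $E_1$. If $X$ has a Lefschetz class, then its hypercommutative algebra is formal.
\end{theo}
\begin{proof}
Let $\omega_0$ be a $(1,1)$-form representing the class. By degeneration, there is a $(2,0)$-form $\omega_1$ such that
\[\delb\omega_0=0,\qquad\del\omega_0+\delb\omega_1=0,\qquad\del\omega_1=0.\]
Put $N_i=\eta^{-1}(\omega_i\wedge-)\eta$. These operators commute with each other and have bidegrees $(-1,1)$ and $(-2,0)$. The three equations say that $N_0+zN_1$ commutes with $d+z\Delta$.

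For a local $(1,0)$-form $\alpha$ we have $\alpha\wedge\Omega=0$ and $[\alpha\wedge-,i_v]=\alpha(v)$. So $\eta^{-1}(\alpha\wedge-)\eta$ is contraction with $\alpha$, which is a derivation of $\Ll$. It follows that $N_0$ is a derivation, and that $N_1$ has order at most two and kills $1$.

Finally, $\eta$ sends elements of weight $w$ to forms of total degree $n+w$. Hence $N_0$ induces a Lefschetz operator on $H$, and we conclude by Theorem \ref{criterionBV}.
\end{proof}

Recall that a surjective holomorphic map $f:X\to Y$ is \emph{semismall} if $\dim X\times_YX\leq\dim X$. Small resolutions are semismall.

\begin{coro}\label{semismall}
Let $X$ be a compact complex manifold with trivial canonical bundle which has a semismall map onto a projective variety. Then its hypercommutative algebra is formal.
\end{coro}
\begin{proof}
The map $f:X\to Y$ is generically finite, so $X$ is Moishezon. Hence there is a bimeromorphic morphism $e:\tilde X\to X$ from a projective manifold, and $X$ is a $\del\delb$-manifold \cite[Theorem 5.22]{DGMS}.

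The complex $Rf_*\CC_X[n]$ is a direct summand of $R(fe)_*\CC_{\tilde X}[n]$. It is perverse because $f$ is semismall, so it is a summand of the perverse cohomology sheaf $\mathcal F={}^p\Hh^0(R(fe)_*\CC_{\tilde X}[n])$. Let $\ell$ be an ample class on $Y$. By \cite[Theorem 2.1.4]{dCM}, the maps $\ell^k:\mathbb H^{-k}(Y,\mathcal F)\to\mathbb H^k(Y,\mathcal F)$ are isomorphisms for $k\geq 0$. This passes to summands, so $f^*\ell$ is a Lefschetz class.
\end{proof}

\begin{exam}
A small resolution of a quintic threefold with a single node is not K\"ahler, since its exceptional curve is rationally homologous to zero. Products of such threefolds with each other and with projective Calabi--Yau manifolds give non-K\"ahler instances of the corollary in every dimension $n\geq3$.
\end{exam}

\subsection{$\del\delb$-manifolds of dimension at most three}
Define $\tr(u)=\int_X\eta(u)\wedge\Omega$ on $\Ll^{n,n}$, extend it by zero, and put $\langle u,v\rangle=\tr(uv)$. This pairing is graded symmetric. Up to signs depending on bidegrees it equals $\int_X\eta(u)\wedge\eta(v)$, so it is non-degenerate on $\Ll$ and, by Serre duality, on $H$. The \emph{transpose} of an operator $D$, when it exists, is defined by $\langle Du,v\rangle=(-1)^{|D||u|}\langle u,D^tv\rangle$. Integration by parts gives $d^t=-d$ and $\Delta^t=\Delta$.

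\begin{lemm}\label{cyclic}
If $X$ is a $\del\delb$-manifold, then $(\Ll,d)$ has a retract, with $\iota$ and $\rho$ of bidegree $(0,0)$ and $h$ of bidegree $(0,-1)$, such that
\[\Delta\iota=0,\quad\rho\Delta=0,\quad h\Delta+\Delta h=0,\quad h\iota=0,\quad \rho h=0,\quad h^2=0.\]
Moreover, $\Ker\rho$ is orthogonal to $\Img\iota$, and $\Img h$ is orthogonal to itself.
\end{lemm}
\begin{proof}
Choose a bigraded space $\Hh\subset\Ker d\cap\Ker\Delta$ of representatives for $H$. Then $\Ll=\Hh\oplus\Hh^\perp$, and this defines $\iota$ and $\rho$. The complement $\Hh^\perp$ is stable under $d$ and $\Delta$, and is acyclic for both by the $\del\delb$-lemma. Let $\Rr$ be the bigraded algebra of those operators on $\Hh^\perp$ which have a transpose. It is a bounded double complex under $[d,-]$ and $[\Delta,-]$.

We claim that both differentials of $\Rr$ are exact. Fix a Hermitian metric. Hodge theory gives $[d,h']=1-\Pi$ on $\Ll$, where $\Pi$ is the harmonic projector. The operators $h'$ and $\Pi$ have formal adjoints, hence transposes. Restricting them to $\Hh^\perp$ and projecting along $\Hh$ gives elements $h_0,\Pi_0\in\Rr$ with $[d,h_0]=1-\Pi_0$. The values of $\Pi_0$ are cycles in $\Hh^\perp$, so they are exact, and $\Pi_0^2=0$. Thus $[d,h_0(1+\Pi_0)]=1$. As the unit is a boundary, $(\Rr,[d,-])$ is exact. The same argument, with the $\del$-Laplacian, applies to $\Delta$.

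Let $\Rr_0^{p,*}$ be the kernel of $[\Delta,-]$ on $\Rr^{p,*}$. The exact sequences
\[0\to\Rr_0^{p,*}\to\Rr^{p,*}\to\Rr_0^{p-1,*}\to0\]
show, by induction on $p$, that $\Rr_0$ is exact for $[d,-]$. Applying this to $1\in\Rr_0$, we obtain $h\in\Rr^{0,-1}$ with $[d,h]=1$ and $[\Delta,h]=0$. The operator $h^t$ satisfies the same equations, so by averaging we may assume $h=h^t$. Replacing $h$ by $hdh$ preserves these three properties and gives $h^2=0$. Extend $h$ by zero on $\Hh$. Finally, $\langle hu,hv\rangle=\pm\langle u,h^2v\rangle=0$.
\end{proof}

The next argument is that of \cite{DC}, adapted to this retract and to the operations of Theorem \ref{kms}.

\begin{lemm}\label{topbottom}
Let $X$ be a $\del\delb$-manifold, take the retract of Lemma \ref{cyclic}, and let $\Phi=1+zh\Delta$. Let $m=\sum m^{(j)}$ be the structure transferred from $\Ll_\Phi$ to $H$. For $j\geq2$, the operations of $m^{(j)}$ of arity $k$ have degree $j+3-2k$. They vanish if one input is $1$, and they have no component in $H^{2n}$.
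\end{lemm}
\begin{proof}
These operations are linear combinations of trees with $j$ vertices, each labelled by a generating operation of $\Ll_\Phi$, with $\iota$ on the leaves, $h$ on the internal edges and $\rho$ at the root. The operator $\vp=h\Delta$ satisfies $\vp\iota=0$, $\rho\vp=0$ and $\vp h=h\vp=0$. By Lemma \ref{twoformulas}, the operations are therefore combinations of binary trees with $k\geq3$ leaves and with the product at each vertex. Of the $k-2$ internal edges, $j-1$ carry $h$ and the others carry $\vp$. This gives the degree.

Suppose that one input is $1$. At the adjacent vertex, one of $h,\vp,\rho$ is then composed with one of $h,\vp,\iota$. The composite $\rho\iota$ does not occur, as $k\geq3$, and all the others are zero.

At the root we have $\rho(uv)$, where one factor lies in $\Img h$ and the other lies in $\Img h+\Img\iota$. Since $\Ker\rho$ is orthogonal to $1$, we get $\tr(\iota\rho(uv))=\langle u,v\rangle=0$. So the component in $H^{2n}$ vanishes.
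\end{proof}

\begin{theo}\label{thmLow}
The hypercommutative algebra of a compact $\del\delb$-manifold of dimension at most three with trivial canonical bundle is formal.
\end{theo}
\begin{proof}
Curves are K\"ahler, and so are surfaces with even $b_1$ \cite[IV.3]{BHPV}. By Theorem \ref{thmLef} we may assume that $n=3$.

As observed in \cite[\S2]{ACRT}, the evaluation pairing $H^{1,0}(X)\times H^0(X,T_X)\to\CC$ is perfect. Indeed, $\alpha(v)\Omega=\alpha\wedge i_v\Omega$, and the product $H^{1,0}\times H^{2,0}\to H^{3,0}$ is conjugate to the Serre pairing $H^{0,1}\times H^{0,2}\to H^{0,3}$. Dual bases of these two spaces are pointwise independent, so $q:=h^{1,0}(X)\leq3$.

If $q=3$, a basis $\alpha_j$ of holomorphic $1$-forms gives the K\"ahler form $i\sum\alpha_j\wedge\ov\alpha_j$. The case $q=2$ does not occur: for a basis $v_1,v_2$ of vector fields, $i_{v_1}i_{v_2}\Omega$ would be a non-zero holomorphic $1$-form vanishing on both.

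If $q=0$, then the cohomology $H$ of $\Ll$ vanishes in degree $1$, and by duality in degree $5$. On inputs of degree at least two, an operation of $m^{(j)}$ with $j\geq2$ has output of degree at least $j+3\geq5$. By Lemma \ref{topbottom}, all these operations vanish, which gives formality.

Let $q=1$. Choose holomorphic $\alpha$ and $v$ with $\alpha(v)=1$, and put $\gamma=i_v\Omega$. The holomorphic forms are spanned by $1,\alpha,\gamma$ and $\Omega=\alpha\gamma$. On $H^{*,*}(X)$ the operator $i_v$ is a derivation with $\alpha i_v+i_v\alpha=1$. Hence multiplication by $\alpha$ is exact, which gives $h^{2,1}=h^{1,1}$. Also, $i_v$ is injective on $H^{3,3}(X)$, and
\[H^{1,1}(X)=\CC\chi\oplus H_0,\qquad\text{where }\chi=\alpha\ov\alpha\text{ and }H_0=\Ker i_v\cap H^{1,1}(X).\]

Suppose first that $H_0=0$. Then all sixteen Hodge numbers equal $1$. The sixteen closed forms $\ov\beta\wedge\beta'$, with $\beta,\beta'\in\{1,\alpha,\gamma,\Omega\}$, divide $\ov\Omega\wedge\Omega$, so their classes are a basis of $H^{*,*}(X)$. Under $\eta$, their span corresponds to the subalgebra $\Hh\subset\Ll$ generated by antiholomorphic forms and holomorphic polyvector fields. Both $d$ and $\Delta$ vanish on $\Hh$. For $\Phi=1+zh\Delta$, the inclusion $(\Hh,0,\mu)\to\Ll_\Phi$ is thus a quasi-isomorphism of hypercommutative algebras.

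Suppose now that $H_0\neq0$. We construct a Lefschetz class. The form $(u,u')=\int\chi uu'$ on $H_0$ is non-degenerate. Indeed, if $u$ is in its kernel, then $\alpha\ov\alpha u=0$ by Serre duality. Applying $i_v$ gives $\ov\alpha u=0$, and conjugating gives $\alpha\ov u=0$. So $\ov u\in\CC\chi$, and $u\in\CC\chi\cap H_0=0$.

Choose $u\in H_0$ with $(u,u)\neq0$ and put $\omega=\chi+u$. Any product of classes killed by $i_v$ has zero integral. Hence
\[\int\omega^3=3(u,u),\qquad\int\omega^2\alpha\ov\alpha=(u,u),\qquad\int\omega\gamma\ov\gamma=\int\Omega\ov\Omega\]
are non-zero. This is the Lefschetz property in all bidegrees except $(1,1)$. In that bidegree, for $c,c'\in\CC$ and $y,y'\in H_0$, we have
\[\int\omega\,(c\chi+y)(c'\chi+y')=(y+cu,\,y'+c'u)-cc'(u,u),\]
which is a non-degenerate form. So $\omega$ is a Lefschetz class, and Theorem \ref{thmLef} applies.
\end{proof}

\subsection{Massey products of Kodaira--Spencer classes}
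We now prepare the proof of Theorem \ref{thmCounter}. The obstruction we use makes sense on any compact complex manifold, so it can be computed on a surface and then transported. From here on, $d$ denotes the exterior derivative.

By a \emph{family} we mean a proper holomorphic submersion $\Mm\to B$, where $B$ is a small neighbourhood of $0\in\CC^2$ with coordinates $\eps_1,\eps_2$. Let $M$ be its central fibre, and let $a,b\in\Aa^{0,1}(M,T_M)$ represent the Kodaira--Spencer classes of the two coordinate directions. The contractions $i_a$ and $i_b$ are even derivations of $\Aa(M)$ which commute with each other and with $\delb$. In $H^{*,*}(M)$ put
\[\Ann(M)=\Ker i_a\cap\Ker i_b\quad\text{ and }\quad I(M)=\Img i_a+\Img i_b.\]
For $[x]\in\Ann(M)$, write $i_ax=\delb u_1$ and $i_bx=\delb u_2$, and define
\[\langle a,x,b\rangle=[i_bu_1-i_au_2]\in H^{*,*}(M)/I(M).\]

This class has an intrinsic description. The bundle $\Omega^*_\Mm|_M$ is filtered by the number of factors $d\eps_i$. A smooth splitting of $\Omega^1_\Mm|_M\to\Omega^1_M$ identifies its Dolbeault complex with $\Lambda(d\eps_1,d\eps_2)\otimes\Aa(M)$, with differential $\delb\pm(d\eps_1\,i_a+d\eps_2\,i_b)$. Up to sign, $\langle a,-,b\rangle$ is the differential $d_2$ of the resulting spectral sequence.

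If $M$ has trivial canonical bundle, then $i_a$ and $i_b$ correspond under $\eta$ to multiplication by $a,b\in\Ll^{1,1}$. So $\langle a,x,b\rangle$ is, up to sign, an ordinary triple Massey product of $\Ll$, taken modulo its indeterminacy. If it is non-zero, then $\Ll$ is not formal as a commutative algebra. As the operation $m_2$ of $\Ll_\Phi$ is the product of $\Ll$, the hypercommutative algebra of $M$ is not formal either.

\begin{lemm}\label{functorial}
Let $g:\Mm'\to\Mm$ be a morphism of families over $B$. On the Dolbeault cohomology of the central fibres, the pull-back $g^*$ and the Gysin map $g_*$ preserve $\Ann$ and $I$. They commute with $\langle a,-,b\rangle$ up to sign.
\end{lemm}
\begin{proof}
Pull-back of forms is a filtered map, so it induces a morphism of the above spectral sequences. This proves the statement for $g^*$.

The map $g_*$ is the transpose of $g^*$ for Serre duality. As $i_a$ and $i_b$ are derivations of bidegree $(-1,1)$, they are skew for this pairing. Hence they commute with $g_*$, and $\Ann(M)=I(M)^\perp$. It remains to see that $\langle a,-,b\rangle$ is its own transpose up to sign. Take $x,u_1,u_2$ as above and a second such triple $x',u_1',u_2'$. By Stokes' theorem,
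\[\int(i_bu_1-i_au_2)\wedge x'=\int\big(u_2\wedge\delb u_1'-u_1\wedge\delb u_2'\big)=(-1)^{|x|-1}\int x\wedge(i_bu_1'-i_au_2').\qedhere\]
\end{proof}

\subsection{A family of elliptic bundles over curves of genus four}
Let $Q=\PP^1\times\PP^1$, with homogeneous coordinates $(s_0:s_1)$, $(t_0:t_1)$ and affine coordinates $s=s_1/s_0$, $t=t_1/t_0$. Consider the curves $C_\eps\subset Q$ of bidegree $(3,3)$ with equation
\[f+\eps_1\,st+\eps_2\,s^2t^2=0,\qquad\text{where }f=(1+s^3)(1+t^3)-\tfrac19.\]
We have $f_s=3s^2(1+t^3)$ and $f_t=3t^2(1+s^3)$. The central curve $C$ is smooth, and
\begin{equation}\label{fsft}
f_sf_t=s^2t^2\quad\text{ on }C.
\end{equation}
A basis of its holomorphic $1$-forms is $\nu,s\nu,t\nu,st\nu$, where $\nu=ds/f_t=-dt/f_s$. The curve is covered by the affine open sets
\[U_1=\{t\neq0,\infty\}\quad\text{ and }\quad U_2=\{s\neq0,\infty\}.\]

Let $P$ be the quotient of $(\CC^2\setminus0)\times(\CC^2\setminus0)$ by the group of pairs of scalars $(\lambda,\lambda')$ with $\lambda/\lambda'\in2^\ZZ$. It is a principal bundle over $Q$ for the elliptic curve $E=\CC^*/2^\ZZ$, with fibre coordinate $r=s_0/t_0$ over the affine chart. Exchanging the two factors gives an involution $\tau(s,t,r)=(t,s,1/r)$. The surfaces $P|_{C_\eps}$ form a family $\Ss\to B$ on which $\tau$ acts. Let $S$ be its central fibre. We keep the notation $U_i$ for the preimages of these open sets in $S$.

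The form
\[\vartheta=\frac{dr}{r}+\frac{s^2ds}{1+s^3}=\frac{dr}{r}+3s^2t^2\nu\]
is holomorphic on $S$. Indeed, $3\vartheta$ is the logarithmic differential of $(s_0^3+s_1^3)/t_0^3$, which has no zeros or poles on $U_1$, and also of $s_0^3/(t_0^3+t_1^3)$, which has none on $U_2$. A holomorphic $1$-form is constant on the vector field generating the action of $E$, and it comes from $C$ if this constant is zero. So $H^{1,0}(S)$ has basis $\nu,s\nu,t\nu,st\nu,\vartheta$.

\begin{prop}\label{surface}
The holomorphic $2$-form $x=(s+t)\,\nu\wedge\vartheta$ is $\tau$-invariant and belongs to $\Ann(S)$. Its Massey product $\langle a,x,b\rangle$ is non-zero.
\end{prop}
\begin{proof}
The involution changes the signs of $\nu$ and $\vartheta$. So $x=y+\tau^*y$, where $y=s\,\nu\wedge\vartheta$.

\emph{Step 1: the Kodaira--Spencer cocycles.} For $k=1,2$, the vector $\del/\del\eps_k$ lifts to sections of $T_\Ss|_S$ given by
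\[\xi_k^1=\del_{\eps_k}-\frac{(st)^k}{f_t}\del_t\ \text{ on }U_1,\qquad\xi_k^2=\del_{\eps_k}-\frac{(st)^k}{f_s}\del_s\ \text{ on }U_2.\]
The first is holomorphic on all of $U_1$: in homogeneous coordinates its denominator is $3t_1^2(s_0^3+s_1^3)$, which does not vanish there. The second is treated in the same way. On the overlap we have
\[\xi_k^1-\xi_k^2=(st)^kv,\qquad\text{where }v=\frac{\del_s}{f_s}-\frac{\del_t}{f_t}.\]
So $a$ and $b$ correspond, up to a common sign, to the \v Cech cocycles $st\,v$ and $s^2t^2v$. By \eqref{fsft},
\begin{equation}\label{values}
\nu(v)=(st)^{-2}\quad\text{ and }\quad\vartheta(v)=3.
\end{equation}

\emph{Step 2: a cocycle for the Massey product.} A lift $\tilde y$ of $y$ to $\Omega^2_\Ss|_S$ over $U_i$ amounts to two $1$-forms $u_k^i=\tilde y(\xi_k^i,-)|_{T_S}$ and a function $c^i=\tilde y(\xi_1^i,\xi_2^i)$. Two such local lifts agree modulo $d\eps_1\wedge d\eps_2$ if and only if
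\begin{equation}\label{split}
u_k^1-u_k^2=(st)^k\,i_vy\qquad(k=1,2).
\end{equation}
They agree exactly if, in addition, $c^1-c^2$ equals
\[g:=s^2t^2\,u_1^1(v)-st\,u_2^1(v).\]
Thus a solution of \eqref{split} shows that $y\in\Ann(S)$, and $\langle a,y,b\rangle$ is then represented by $\pm[g]\in H^1(S,\Oo_S)$.

By \eqref{values} we have $i_vy=s^{-1}t^{-2}\vartheta-3s\nu$. Using $ds=3t^2(1+s^3)\nu$, we see that \eqref{split} is solved by
\[u_1^1=t^{-1}\vartheta,\qquad u_1^2=3s\cdot st\nu,\qquad u_2^1=3t^2\nu,\qquad u_2^2=ds-s\vartheta.\]
Each $u_k^i$ is holomorphic on $U_i$. We obtain
\[g=3s^2t-3s^{-1}t.\]
By Lemma \ref{functorial}, $\tau^*y$ also lies in $\Ann(S)$, and its Massey product is represented by $\pm(3st^2-3st^{-1})$.

\emph{Step 3: non-vanishing.} The component of $I(S)$ in $H^{0,1}(S)$ is spanned by the cocycles $(st)^k\beta(v)$, with $\beta\in H^{1,0}(S)$ and $k=1,2$. By \eqref{values}, it is spanned by the classes of the monomials
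\begin{equation}\label{indet}
s^{-1}t^{-1},\quad s^{-1},\quad t^{-1},\quad 1,\quad s,\quad t,\quad st,\quad s^2t^2.
\end{equation}
All our cocycles come from $C$, and $H^1(C,\Oo_C)\to H^1(S,\Oo_S)$ is injective by the Leray spectral sequence. So we may test them against the linear form on $H^1(C,\Oo_C)$ given by Serre duality with $t\nu$:
\[\res(\phi)=\sum_{p\in C\setminus U_2}\mathrm{Res}_p(\phi\,t\nu),\qquad t\nu=\frac{ds}{3t(1+s^3)}.\]
Multiplying $s$ and $t$ independently by cube roots of unity preserves $C$ and $U_2$. Hence $\res(s^it^j)=0$ unless $(i,j)\equiv(2,1)$ modulo $3$. So $\res$ kills the monomials \eqref{indet}, as well as $3st^2-3st^{-1}$. On the other hand,
\[g\,t\nu=\frac{s^3-1}{s^3+1}\cdot\frac{ds}{s}.\]
The map $s:C\to\PP^1$ has degree three and is unramified over $0$ and $\infty$. At each of the six points of $C\setminus U_2$ the residue is $-1$. So $\res(g)=-6$, and $\langle a,x,b\rangle\neq0$.
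\end{proof}

\subsection{$\del\delb$-manifolds of dimension at least four}
We place the surface $S$ inside a manifold with trivial canonical bundle, in three steps. Let $\zeta=e^{2\pi i/3}$.

\emph{The threefold $Y$.} Let $K\to Q$ be the triple cover $w^3=f$ in the total space of $\Oo(1,1)$. Its canonical bundle is trivial and $H^1(K,\Oo_K)=0$, so it is a K3 surface. It has commuting automorphisms: $\sigma$, which multiplies $w$ by $\zeta$, and $\tau$, which exchanges the two pairs of homogeneous coordinates and fixes $w$. The fixed loci are $C$ and the preimage of the diagonal, respectively. In particular, $\tau$ changes the sign of the holomorphic $2$-form $\Omega_K$.

Let $Y=K\times_QP$, a principal $E$-bundle over $K$. Both automorphisms act on $Y$, with $\sigma$ acting trivially on $P$. The threefold $Y$ has the holomorphic volume form $\Omega_K\wedge dr/r$, which is $\tau$-invariant. The fixed locus $Y^\sigma$ is $S$, and $Y^\tau$ is a smooth curve. Near a common fixed point there are coordinates in which
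\[\sigma=\mathrm{diag}(\zeta,1,1)\quad\text{ and }\quad\tau=\mathrm{diag}(1,-1,-1).\]

\emph{The threefold $Z$.} Let $\tilde Y$ be the blow-up of $Y$ along $Y^\tau$, and let $Z=\tilde Y/\tau$. This is the crepant resolution of the transversal $A_1$-singularities of $Y/\tau$, so it is smooth with trivial canonical bundle. By the local form above, $\sigma$ acts on $Z$ as a reflection with eigenvalue $\zeta$. Its fixed locus is the smooth surface $S'=\tilde S/\tau$, where $\tilde S$ is the blow-up of $S$ at the fixed points of $\tau$.

\emph{The manifold $X$.} Let $n\geq4$. Let $V$ be the cyclic triple cover of $(\PP^1)^{n-3}$ branched along a smooth divisor $\Sigma$ of multidegree $(3,\dots,3)$. It is projective with trivial canonical bundle, and its only holomorphic forms are the constants and the volume forms. Let $\sigma$ act on $V$ by the deck transformation with eigenvalue $\zeta^{-1}$ along $\Sigma$. The diagonal action on $Z\times V$ preserves the volume form, and $(Z\times V)/\sigma$ has transversal $A_2$-singularities along
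\[W=S'\times\Sigma.\]
Let $X$ be the blow-up of $(Z\times V)/\sigma$ along $W$. Transversally this is the minimal resolution. So $X$ is a compact $n$-fold with trivial canonical bundle. Its exceptional divisor consists of two $\PP^1$-bundles over $W$, one for each eigendirection of $\sigma$, and their normal bundles have degree $-2$ on the fibres.

\medskip

The threefold $Y$ is not a $\del\delb$-manifold, but we will see that the failure is confined to one class, which is removed by $\tau$. Call a class in $H^{p,q}(M)$ \emph{pure} if it contains a $d$-closed $(p,q)$-form, and extend this notion to sums. Pure classes are preserved by products and pull-backs. They are preserved by Gysin maps too, since Bott--Chern cohomology can be computed with currents. We recall a standard criterion.

\begin{lemm}\label{pure}
A compact complex manifold $M$ is a $\del\delb$-manifold if and only if all its Dolbeault classes are pure.
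\end{lemm}
\begin{proof}
The condition is clearly necessary. If it holds, the Fr\"olicher spectral sequence degenerates and $H^k(M,\CC)$ is spanned by closed forms of pure type. So the Hodge filtration satisfies $F^p+\ov F{}^{k+1-p}=H^k$. With $f_k^p=\dim F^pH^k$, this gives $f_k^p+f_k^{k+1-p}\geq b_k$. If $n=\dim M$, Serre duality gives $f_{2n-k}^{n+1-p}=b_k-f_k^p$. Hence the same inequality in degree $2n-k$ is the reverse one. Therefore $F$ and $\ov F$ are $k$-opposed on $H^k$, and we conclude by \cite[Proposition 5.17]{DGMS}.
\end{proof}

We also use the blow-up formula for Dolbeault cohomology \cite{RYY,St}. It implies that the cohomology of a blow-up along a smooth centre is spanned by classes of two kinds. The first are pull-backs. The second are Gysin images from the exceptional divisor of products of a class from the centre with a power of the tautological Chern class. If the centre is a $\del\delb$-manifold, the classes of the second kind are pure.

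\begin{prop}\label{ddbar}
The manifolds $Z$ and $X$ are simply connected $\del\delb$-manifolds, and $h^{p,0}(X)=0$ for $0<p<n$.
\end{prop}
\begin{proof}
\emph{Step 1: the $\tau$-invariant Dolbeault classes of $Y$ are pure.} The $(1,0)$-form
\[\theta=\del\log\frac{|s_0|^2+|s_1|^2}{|t_0|^2+|t_1|^2}\]
is a connection form on $Y\to K$, with $\tau^*\theta=-\theta$. We have $d\theta=\kappa$ and $d\ov\theta=-\kappa$, where $\kappa$ is the pull-back to $K$ of a non-zero multiple of the difference of the two Fubini--Study forms. In particular $\int_K\kappa^2\neq0$.

The compact connected complex group $E$ acts holomorphically, hence trivially, on $H^{*,*}(Y)$. So this cohomology is computed by the invariant forms $\Lambda(\theta,\ov\theta)\otimes\Aa(K)$, where $\delb\theta=\kappa$ and $\delb\,\ov\theta=0$. Letting $\kappa$ act on $H^{*,*}(K)$ by multiplication, we get an exact sequence
\begin{equation}\label{gysin}
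0\to\Lambda(\ov\theta)\otimes\Coker\kappa\to H^{*,*}(Y)\to\theta\cdot\Lambda(\ov\theta)\otimes\Ker\kappa\to0.
\end{equation}
Classes pulled back from $K$ are pure. Let $\beta$ be a closed $(p,q)$-form on $K$ with class in $\Ker\kappa$, so that we may assume $p+q\geq2$. Write $\kappa\beta=\del\delb u$ with $u$ of type $(p,q)$. For degree reasons $\kappa\,\del u=\kappa\,\delb u=0$. Hence the three forms
\[\ov\theta\beta+\delb u,\qquad\theta\beta+\del u,\qquad\theta\ov\theta\beta+\theta\,\delb u-\ov\theta\,\del u\]
are closed and of pure type. As $\kappa^2\neq0$, the space $\Ker\kappa+\Img\kappa$ contains all classes of $K$ of positive degree. By \eqref{gysin}, $H^{*,*}(Y)$ is therefore spanned by pure classes together with $[\ov\theta]$. Averaging over $\tau$ preserves pure classes and kills $[\ov\theta]$, which proves the claim.

\emph{Step 2: the $\del\delb$-lemma.} The centre $Y^\tau$ is a curve. By the blow-up formula and Step 1, the $\tau$-invariant classes of $\tilde Y$ are pure. The quotient map $g:\tilde Y\to Z$ satisfies $g_*g^*=2$, so all classes of $Z$ are pure. By the K\"unneth formula, so are those of $Z\times V$.

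The surface $S$ is K\"ahler, since we can add $i\vartheta\wedge\ov\vartheta$ to a K\"ahler form of $C$. Hence $\tilde S$ is K\"ahler, and the same push-forward argument shows that $S'$ and $W$ are $\del\delb$-manifolds.

Blow up $Z\times V$ along $W$, and then along the two sections of the exceptional divisor given by the eigendirections of $\sigma$. All centres are isomorphic to $W$, so the result $\tilde X$ has only pure classes. In normal eigencoordinates $y_1,y_2$, the ideal of $W$ in the quotient pulls back to $(y_1^3,y_1y_2,y_2^3)$, and this ideal becomes invertible on $\tilde X$. So there is a holomorphic map $\tilde X\to X$ of degree three. Its Gysin map is onto, and all classes of $X$ are pure. By Lemma \ref{pure}, $Z$ and $X$ are $\del\delb$-manifolds.

\emph{Step 3: holomorphic forms.} By \eqref{gysin}, the holomorphic forms on $Y$ are spanned by $1$, $\Omega_K$ and the volume form. Of these, $\Omega_K$ is anti-invariant under $\tau$. The volume forms of $Y$ and $V$ are multiplied by $\zeta$ and $\zeta^{-1}$ under $\sigma$. So the holomorphic forms on $Y\times V$ invariant under $\sigma$ and $\tau$ have degree $0$ or $n$. By Hartogs' theorem, every holomorphic form on $X$ pulls back to such a form.

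\emph{Step 4: fundamental groups.} Resolving quotient singularities does not change the fundamental group \cite[Theorem 7.8]{Ko}. Also, if a finite group acts on a connected manifold with a fixed point, then the quotient map is onto on fundamental groups \cite[II.6.3]{Br}.

Since $K$ is simply connected, $\pi_1(Y)$ is generated by any fibre $E$. Choose a fibre over a fixed point of $\tau$. Its map to $Y/\tau$ factors through $E/\tau\cong\PP^1$, so $\pi_1(Z)=1$. Similarly, $\pi_1(Z\times V)$ is generated by $\{p\}\times V$ with $p\in S'$. Its map to $(Z\times V)/\sigma$ factors through $(\PP^1)^{n-3}$, so $\pi_1(X)=1$.
\end{proof}

\begin{theo}\label{thmCounter}
For every $n\geq 4$ there is a simply connected compact $\del\delb$-manifold $X$ of dimension $n$, with trivial canonical bundle and $h^{p,0}(X)=0$ for $0<p<n$, whose hypercommutative algebra is not formal. In fact, the commutative algebra $\Ll$ has a non-trivial triple Massey product.
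\end{theo}
\begin{proof}
We take the manifold $X$ constructed above. By Proposition \ref{ddbar}, it remains to find a class in $\Ann(X)$ with non-zero Massey product, for a suitable family.

The curves $C_\eps$ are $\tau$-invariant, and smooth for small $\eps$. So the whole construction can be carried out over $B$, keeping $V$ constant. The groups act fibrewise, hence their fixed loci are smooth over $B$, and the blow-ups commute with restriction to fibres. All the maps below are thus central fibres of morphisms of families, and Lemma \ref{functorial} applies to them.

Let $x$ be the form of Proposition \ref{surface}. Let $e:\tilde S\to S$ be the blow-up and $g:\tilde S\to S'$ the quotient map, and put $x'=g_*e^*x\in\Ann(S')$. The involution acts on $\tilde S$ as a reflection, so the invariant holomorphic form $e^*x$ descends to $S'$. Hence $g^*x'=2e^*x$, and
\[e_*g^*x'=2x.\]
Therefore $\langle a,x',b\rangle\neq0$.

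Let $W_0$ be the product of $S'$ with a connected component of $\Sigma$, and let $x''\in\Ann(W_0)$ be the pull-back of $x'$. Its restriction to a slice $S'\times\{\mathrm{pt}\}$ is $x'$, so $\langle a,x'',b\rangle\neq0$.

Finally, let $j:D\to X$ be one of the two exceptional components over $W_0$, with projection $p:D\to W_0$. Put $x'''=j_*p^*x''\in\Ann(X)$. The operator $j^*j_*$ is multiplication by the first Chern class of the normal bundle. This identity may be checked in de Rham cohomology, as $D$ and $X$ are $\del\delb$-manifolds. The projection formula then gives
\[p_*j^*x'''=-2x''.\]
Hence $\langle a,x''',b\rangle\neq0$.
\end{proof}

\begin{rema}
By Theorem \ref{thmLef}, these manifolds have no Lefschetz class. They are not bimeromorphic to K\"ahler manifolds either, being bimeromorphic to finite quotients of $Y\times V$, which has odd first Betti number. For manifolds bimeromorphic to K\"ahler ones, we obtain formality in dimension at most three and in the presence of a Lefschetz class. We do not know whether it holds for all such manifolds with trivial canonical bundle.
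\end{rema}

\end{document}
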